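\documentclass[10pt,oneside,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bV}{\bm{V}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bh}{\bm{h}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Asymptotic radial symmetry: a short proof]
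{A short proof of asymptotic radial symmetry for
$p$-Ginzburg--Landau minimizers on the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p>2$ and let $\bu_\e$ minimize the $p$-Ginzburg--Landau energy
on the unit disk with boundary values $\bu_\e(x)=x$.
Di Fratta, Slastikov and Zarnescu recently showed that, as
$\e\downarrow0$, $\bu_\e\to x/|x|$ strongly in $W^{1,p}$ outside every
neighborhood of the origin, and that the potential energy vanishes
there in the limit. This answers Brezis's Open Problem~2.3 for
minimizers. We give a short, self-contained proof of their full
theorem. It rests on an explicit interpolation which turns any
circle-valued trace into a uniform rotation, across an annulus of
fixed ratio, with no more energy than the extension that is constant
along rays. The resulting differential inequality excludes multiple
cores and gives the sharp exterior energy bound at the same time.
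The whole-plane minimization problem, its concentration-compactness
analysis, and the quantitative convexity estimates are not needed.
\end{abstract}

\maketitle

\section{The problem and the distinction from the earlier proof}

We identify $\R^2$ with $\C$, denote by $B_r(a)$ the open disk of
center $a$ and radius $r$, and put $B_r=B_r(0)$,
$\Sone=\partial B_1$ and $\TT=\R/(2\pi\mathbb Z)$.
The exponent $p>2$ is fixed, and $C$ stands for positive constants
that depend on $p$ alone. The admissible class and the energy are
\begin{gather*}
 \cA=\{\bu\in W^{1,p}(B_1;\R^2):\bu(x)=x\text{ on }\partial B_1\},\\
 \E_\e(\bu;D)=\int_D\left(\frac{|\nabla\bu|^p}{p}
   +\frac{(1-|\bu|^2)^2}{4\e^2}\right)dx,
 \qquad \E_\e(\bu)=\E_\e(\bu;B_1),
\end{gather*}
where $|\nabla\bu|$ is the Frobenius norm. Maps of class $W^{1,p}$
are taken to be continuous. If $\bu$ has no zero on a circle, its
degree there means that of $\bu/|\bu|$.
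The radial map $\bn(x)=x/|x|$ satisfies
\begin{equation}\label{eq:tail}
 \E_\e(\bn;\R^2\setminus B_r)=c_p\,r^{2-p},
 \qquad c_p=\frac{2\pi}{p(p-2)}.
\end{equation}

For minimizers, Open Problem~2.3 of Brezis \cite{Brezis} is the
question of their pointwise convergence to $\bn$ in the punctured
disk. Di Fratta, Slastikov and Zarnescu \cite[Theorem~1]{DSZ} settled
it in the following stronger form, which is the statement proved here.

\begin{theorem}\label{thm:main}
Let $(\bu_\e)_{\e>0}$ be any family of global minimizers of $\E_\e$
in $\cA$. Let $r\in(0,1)$ and $A_r=B_1\setminus\overline{B_r}$.
Then, as $\e\downarrow0$,
\begin{equation}\label{eq:conv}
 \bu_\e\longrightarrow\bn
 \quad\text{uniformly on }\overline{A_r}
 \text{ and strongly in }W^{1,p}(A_r;\R^2),
\end{equation}
and
\begin{equation}\label{eq:en_lim}
 \frac1{4\e^2}\int_{A_r}(1-|\bu_\e|^2)^2\,dx\longrightarrow0,
 \qquad
 \E_\e(\bu_\e;A_r)\longrightarrow c_p(r^{2-p}-1).
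\end{equation}
\end{theorem}

Our proof uses only textbook facts about Sobolev spaces and the
topology of the plane. The works cited below are sources of ideas,
and none of their results is assumed.

\begin{remark}[Earlier work and borrowed ideas]
For $p=2$, convergence to $\bn$ goes back to
Bethuel--Brezis--H\'elein \cite{BBH}, and radial symmetry of the
minimizer for every $\e$ has recently been obtained in
\cite{CLWY,IN}. For $p>2$, Almog--Berlyand--Golovaty--Shafrir studied
minimizers in the whole plane \cite{ABGS,ABGSrad}.

The only previous proof of Theorem~\ref{thm:main} that we know is
that of \cite{DSZ}, and we keep its comparison scheme. One extends
the minimizer by $\bn$, moves its core to the origin, restores the
modulus in a thin shell, and fades out the phase correction. This
leads to a differential inequality for the exterior energy, and the
prescribed exterior values then locate the core. The passage from
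an improved competitor to a decay estimate is Reifenberg's
epiperimetric method \cite{Reif}. Lemma~\ref{lem:fold} is a special
case of the degree reduction of \cite[Proposition~1]{ABGS}; we
include a proof but claim no novelty for it. Covering the set of
small modulus by separated disks is the usual device from \cite{BBH}.
\end{remark}

\begin{remark}[Where the proof is simpler]
There are three changes with respect to \cite{DSZ}.

(i) The strict filling estimate of \cite[Section~3]{DSZ} is
perturbative: it expands the energy in a small decay exponent and
absorbs the errors into a surface excess. We replace it by
Lemma~\ref{lem:untwist}, which has no small parameter and no error
term, and follows from Jensen's inequality.

(ii) In \cite[Section~2]{DSZ}, concentration into one core must be
proved beforehand, by identifying the limiting energy with a
whole-plane infimum and decomposing minimizing sequences into
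profiles. Our comparison holds on circles of any nonzero degree,
whatever happens outside them. Concentration is then a by-product
of the decay estimate.

(iii) The weighted defect estimate of \cite[Section~5]{DSZ}, and
the separate treatment of center, modulus and phase that follows
it, are replaced by weak lower semicontinuity and its equality case.

The quantitative steps in \cite{DSZ} also give a rate at which the
zeros approach the origin. That rate is not part of
Theorem~\ref{thm:main}, and we do not pursue it.
\end{remark}

Section~\ref{sec:trace} contains two elementary constructions.
Section~\ref{sec:comp} assembles them into a competitor, and
Section~\ref{sec:ext} integrates the resulting inequality.
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\section{Untwisting and folding a trace}\label{sec:trace}

We wish to pass from a circle-valued trace of degree $d\ne0$ to the
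radial one. The first lemma brings the trace to a multiple of
$e^{id\theta}$, and the second changes the degree to one. Set
\[
 \Lambda=e^{2\pi}.
\]

\begin{lemma}[Untwisting at no cost]\label{lem:untwist}
Let $r>0$ and let $\bh\in W^{1,p}(\TT;\Sone)$ have degree $d$.
There is $\bv\in W^{1,p}(B_{\Lambda r}\setminus\overline{B_r};\Sone)$
with $\bv(re^{i\theta})=\bh(\theta)$ and
$\bv(\Lambda re^{i\theta})=\bh(0)e^{id\theta}$ such that
\begin{equation}\label{eq:untwist}
 \int_0^{2\pi}|\nabla\bv(te^{i\theta})|^p\,d\theta
 \le t^{-p}\int_0^{2\pi}|\bh'|^p\,d\theta,
 \qquad r<t<\Lambda r.
\end{equation}
\end{lemma}

\begin{remark}[Origin of the gain]
The extension $te^{i\theta}\mapsto\bh(\theta)$ gives equality in
\eqref{eq:untwist}. Thus $\bv$ does no worse on the annulus, and
when $d=1$ it can be continued by $\bh(0)\bn$. All the excess energy
of that extension beyond the radius $\Lambda r$ is saved, and this
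is a fixed fraction of its total excess.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem:untwist}]
We cut off the phase correction by a parabola in $\log t$.
Write $\bh=\bh(0)e^{i(d\theta+\psi)}$ with
$\psi\in W^{1,p}(0,2\pi)$ and $\psi(0)=\psi(2\pi)=0$, and let
$\langle\cdot\rangle$ denote the mean over $(0,2\pi)$.
Since $2|\psi|\le\int_0^{2\pi}|\psi'|$, $|\bh'|=|d+\psi'|$ and
$\langle\psi'\rangle=0$,
\begin{equation}\label{eq:psi}
 \frac{\psi^2}{\pi^2}\le\langle|\psi'|^2\rangle
 =\langle|\bh'|^2\rangle-d^2.
\end{equation}
Define
\[
 \bv(te^{i\theta})=\bh(0)\,e^{i(d\theta+(1-s^2)\psi(\theta))},
 \qquad s=\frac1{2\pi}\log\frac tr\in[0,1].
\]
This map has the required traces. By \eqref{eq:psi} and the
convexity of the square,
\begin{align*}
 t^2|\nabla\bv|^2
 &=s^2\frac{\psi^2}{\pi^2}+\bigl(s^2d+(1-s^2)(d+\psi')\bigr)^2\\
 &\le s^2\bigl(\langle|\bh'|^2\rangle-d^2\bigr)+s^2d^2+(1-s^2)|\bh'|^2
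 =s^2\langle|\bh'|^2\rangle+(1-s^2)|\bh'|^2.
\end{align*}
Jensen's inequality for the power $p/2$ gives
$t^p|\nabla\bv|^p\le s^2\langle|\bh'|^p\rangle+(1-s^2)|\bh'|^p$.
Integrating in $\theta$ proves \eqref{eq:untwist}.
\end{proof}

\begin{lemma}[Folding, after \cite{ABGS}]\label{lem:fold}
Let $\bV\in W^{1,p}(B_R;\C)$ satisfy
$\bV(Re^{i\theta})=\omega e^{id\theta}$, with $\omega\in\Sone$ and
$d\in\mathbb Z\setminus\{0\}$. There is
$\widetilde\bV\in W^{1,p}(B_R;\C)$ with $|\widetilde\bV|=|\bV|$ and
$|\nabla\widetilde\bV|=|\nabla\bV|$ a.e., whose trace
$\widetilde\bh(\theta)=\widetilde\bV(Re^{i\theta})$ is Lipschitz,
has degree one, and satisfies $|\widetilde\bh'|=|d|$ a.e.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:fold}]
We change the sign of the second component on some of its nodal
domains. After a rotation of the target and possibly a conjugation,
$\omega=1$ and $d\ge1$. Write $\bV=V_1+iV_2$. The zeros of $V_2$
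divide $\partial B_R$ into consecutive open arcs $I_1,\dots,I_{2d}$,
on which its sign alternates. Each arc lies in a component of
$\{x\in\overline{B_R}:V_2(x)\ne0\}$, and these components are
relatively open and path connected.

Some component $\Omega$ contains exactly one arc. If not, choose
$j<k$ with $I_j,I_k$ in the same component and $k-j$ minimal. The
signs force $k-j\ge2$. The arc $I_{j+1}$ shares its component with
another arc $I_m$, and $|m-(j+1)|\ge k-j$ by minimality, so $m<j$
or $m>k$. The two pairs of arcs therefore interlace on the circle,
and any path in $\overline{B_R}$ from $I_j$ to $I_k$ meets any path
from $I_{j+1}$ to $I_m$. This is impossible, because $V_2$ has
opposite signs on the two components.

Put $\sigma=1$ on $\Omega$, $\sigma=-1$ elsewhere, and
$\widetilde\bV=V_1+i\sigma|V_2|$. For $\eta>0$, the function
$\sigma(|V_2|-\eta)_+$ coincides near each point with one of
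$\pm(|V_2|-\eta)_+$. Hence it belongs to $W^{1,p}$ and has gradient
$\sigma\mathbf 1_{\{|V_2|>\eta\}}\nabla|V_2|$. Letting
$\eta\downarrow0$, and recalling that $\nabla V_2=0$ a.e.\ on
$\{V_2=0\}$, we get $\widetilde\bV\in W^{1,p}$ and
$|\nabla\widetilde\bV|=|\nabla\bV|$.
The continuous loop $\widetilde\bh$ equals $e^{id\theta}$ or
$e^{-id\theta}$ on each arc. It runs once through the upper half
of $\Sone$ and otherwise stays in the closed lower half, so its
degree is $\pm1$. Conjugate $\widetilde\bV$ if the degree is $-1$.
\end{proof}

\section{The comparison on a circle of nonzero degree}\label{sec:comp}

Let $\e\in(0,1)$ and $\ell=\e^{2/p}$, so that $\e^2=\ell^p$.
Let $\bU_\e$ be the map equal to $\bu_\e$ in $B_1$ and to $\bn$
elsewhere. Minimality means that
\begin{equation}\label{eq:min}
 \E_\e(\bU_\e;\R^2)\le\E_\e(\bW;\R^2)
 \quad\text{if }\bW\in W^{1,p}_{\mathrm{loc}}(\R^2;\C)
 \text{ and }\bW=\bn\text{ outside }B_1.
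\end{equation}
It follows that
\begin{equation}\label{eq:basic}
 |\bU_\e|\le1,\qquad \E_\e(\bU_\e;\R^2)\le C\ell^{2-p}.
\end{equation}
Indeed, if the first bound failed, $\bU_\e/\max\{1,|\bU_\e|\}$ would
have less potential energy and no larger gradient. For the second,
take $\bW(x)=x/\max\{\ell,|x|\}$.

Given $b\in\R^2$, consider the exterior energy
\begin{equation}\label{eq:G}
 G(r)=\E_\e\bigl(\bU_\e;\R^2\setminus B_r(b)\bigr).
\end{equation}
It is nonincreasing and absolutely continuous, and for a.e.\ $r$
the number $|G'(r)|$ is the integral of the energy density over
$\partial B_r(b)$. Put
\[
 \kappa=\Lambda^{2(2-p)}\in(0,1).
\]

\begin{proposition}[Comparison inequality]\label{prop:comp}
There is $C_0>0$, depending only on $p$, with the following property.
Let $\e\in(0,1)$, $b\in\R^2$ and $\mu\in[1/2,1)$. For almost every
$r\in(\ell,\Lambda^{-2})$ such that $\bU_\e$ has modulus at least
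$\mu$ and nonzero degree on $\partial B_r(b)$,
\begin{equation}\label{eq:comp}
 G(r)\le
 \left(\frac{1-\kappa}{\mu^p}+C_0\frac{\ell}{r}\right)
 \frac{r|G'(r)|}{p-2}+\kappa\,c_p\,r^{2-p}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
We move $B_r(b)$ to the origin, untwist, fold, and untwist again.
Write $\bU_\e(b+re^{i\theta})=\rho(\theta)\bh(\theta)$ with
$\mu\le\rho\le1$ and $|\bh|=1$, and let $d\ne0$ be the degree
of $\bh$. For a.e.\ $r$ as in the statement, $\rho$ and $\bh$ are
in $W^{1,p}(\TT)$ and
$r^2|\nabla\bU_\e|^2\ge|\rho'|^2+\rho^2|\bh'|^2$ a.e.\ on the
circle. Hence
\begin{equation}\label{eq:slice}
 r\int_0^{2\pi}\left(\frac{|\rho'|^p+\mu^p|\bh'|^p}{p\,r^p}
 +\frac{(1-\rho^2)^2}{4\ell^p}\right)d\theta\le|G'(r)|.
\end{equation}

\smallskip\noindent
\emph{Step 1: the competitor.}
Take $\bv$ from Lemma~\ref{lem:untwist} and define
$\bV\in W^{1,p}(B_{\Lambda r};\C)$ by
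\[
 \bV(x)=
 \begin{cases}
  \bU_\e(b+x),&|x|\le r,\\
  f(x)\bv(x),&r<|x|<\Lambda r,
 \end{cases}
 \qquad
 f(te^{i\theta})=1-\Bigl(1-\frac{t-r}{\ell}\Bigr)_+\bigl(1-\rho(\theta)\bigr).
\]
Since $r+\ell<2r<\Lambda r$, its outer trace is $\bh(0)e^{id\theta}$.
Lemma~\ref{lem:fold} replaces $\bV$ by a map $\widetilde\bV$ with the
same energy density and with a trace $\widetilde\bh$ of degree one.
As $\int_0^{2\pi}|\bh'|\ge2\pi|d|$, H\"older's inequality gives
\begin{equation}\label{eq:folded}
 \int_0^{2\pi}|\widetilde\bh'|^p\,d\theta=2\pi|d|^p
 \le\int_0^{2\pi}|\bh'|^p\,d\theta.
\end{equation}
Extend $\widetilde\bV$ to $B_{\Lambda^2r}$ by applying
Lemma~\ref{lem:untwist} to $\widetilde\bh$ at the radius $\Lambda r$.
Divide the whole map by the unit constant $\widetilde\bh(0)$, and
continue it by $\bn$ outside $B_{\Lambda^2r}$. Because
$\Lambda^2r<1$, the resulting map $\bW$ is admissible
in \eqref{eq:min}.

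\smallskip\noindent
\emph{Step 2: its energy.}
On $B_r$, the energy of $\bW$ is $\E_\e(\bU_\e;B_r(b))$.
On the shell $r<|x|<r+\ell$ we have $\rho\le f\le1$, and so
\[
 (1-|\bW|^2)^2\le(1-\rho^2)^2,
 \qquad
 |\nabla\bW|\le\frac{1-\rho}{\ell}+\frac{|\rho'|}{r}+|\nabla\bv|.
\]
Since $(1-\rho)^p\le(1-\rho^2)^2$ and $r+\ell<2r$, the energy of
the shell is at most $C\ell|G'(r)|$, by \eqref{eq:untwist},
\eqref{eq:slice} and $\mu\ge1/2$.
On $r+\ell<|x|<\Lambda^2r$ we have $|\bW|=1$. By \eqref{eq:untwist},
\eqref{eq:folded} and \eqref{eq:slice}, the energy there is at most
\[
 \frac1p\int_0^{2\pi}|\bh'|^p\,d\theta\int_r^{\Lambda^2r}t^{1-p}\,dt
 \le\frac{1-\kappa}{\mu^p}\,\frac{r|G'(r)|}{p-2}.
\]
Outside $B_{\Lambda^2r}$ the energy is $\kappa c_pr^{2-p}$,
by \eqref{eq:tail}. Insert these four contributions
in \eqref{eq:min} and subtract $\E_\e(\bU_\e;B_r(b))$ from both
sides to obtain \eqref{eq:comp}.
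\end{proof}

\section{One core and the sharp exterior bound}\label{sec:ext}

Each $\bu_\e$ vanishes somewhere in $B_1$, since its boundary degree
is one. We now show that, away from a limit point of zeros, the energy
is asymptotically no larger than that of a radial map.

\begin{proposition}[Sharp exterior bound]\label{prop:ext}
Let $\e\downarrow0$ along a sequence, and suppose that
$\bu_\e(a_\e)=0$ and $a_\e\to a\in\overline{B_1}$. Then, for every
$\delta\in(0,\Lambda^{-2})$,
\begin{equation}\label{eq:ext}
 \limsup_{\e\downarrow0}
 \E_\e\bigl(\bU_\e;\R^2\setminus B_\delta(a)\bigr)\le c_p\,\delta^{2-p}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:ext}]
We integrate \eqref{eq:comp} outward from a core of nonzero degree,
stopping just before any other core. The energy left at that radius
turns out to be too small for another core to exist.

Fix $\delta$. We may assume that the upper limit in \eqref{eq:ext}
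is a limit in $[0,\infty]$, so that further subsequences do not
change it. Fix $\beta\in(1-\kappa,1)$, and choose $\mu\in[1/2,1)$
and $L_0\ge1$ with
\begin{equation}\label{eq:beta}
 \frac{1-\kappa}{\mu^p}+\frac{C_0}{L_0}\le\beta.
\end{equation}

\smallskip\noindent
\emph{Step 1: a core of nonzero degree.}
Let $Z_\e=\{|\bU_\e|\le\mu\}\subset B_1$. Morrey's inequality and
\eqref{eq:basic} give
$|\bU_\e(x)-\bU_\e(y)|\le C(|x-y|/\ell)^{1-2/p}$. For $x\in Z_\e$,
therefore, $|\bU_\e|\le(1+\mu)/2$ on $B_{c\ell}(x)$, where
$c=c(p,\mu)\in(0,1]$. The potential term then yields
$\gamma=\gamma(p,\mu)>0$ such that
\begin{equation}\label{eq:quantum}
 \E_\e(\bU_\e;B_\ell(x))\ge\gamma\,\ell^{2-p}
 \qquad\text{for all }x\in Z_\e.
\end{equation}
Take a maximal set of points of $Z_\e$ at mutual distances at least
$2\ell$. By \eqref{eq:basic} and \eqref{eq:quantum} it has at most
$C/\gamma$ elements, and the disks of radius $2\ell$ around them
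cover $Z_\e$. Along a subsequence, the number of points is constant,
and each mutual distance divided by $\ell$ either stays bounded or
tends to infinity. Keep one point from each class of points at
distance $O(\ell)$. This gives $b_\e^1,\dots,b_\e^N$ and a constant
$L\ge L_0$, independent of $\e$, with
\begin{equation}\label{eq:cover}
 Z_\e\subset\bigcup_{j=1}^NB_{L\ell}(b_\e^j),
 \qquad
 |b_\e^j-b_\e^k|/\ell\longrightarrow\infty\quad(j\ne k).
\end{equation}
For small $\e$ these disks have disjoint closures, and the degrees
of $\bU_\e$ on their boundaries add up to its degree on a large
circle, which is one. So one of the disks has nonzero degree; call
its center $b_\e$. Set
\[
 Z_\e'=Z_\e\setminus B_{L\ell}(b_\e),
 \qquad
 T_\e=\min\bigl\{\Lambda^{-2},\ \operatorname{dist}(b_\e,Z_\e')-\ell\bigr\},
\]
the distance to the empty set being $+\infty$. By \eqref{eq:cover},
$T_\e/\ell\to\infty$. The circles $\partial B_r(b_\e)$ with
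$L\ell\le r\le T_\e$ miss $Z_\e$, so by homotopy they all carry the
same nonzero degree.

\smallskip\noindent
\emph{Step 2: decay.}
Let $G$ be given by \eqref{eq:G} with $b=b_\e$, and put
\[
 q=\frac{p-2}{\beta}>p-2,
 \qquad M_\beta=\frac{\kappa\,c_p}{1-\beta}.
\]
By Proposition~\ref{prop:comp} and \eqref{eq:beta}, for
a.e.\ $r\in(L\ell,T_\e)$,
\[
 \frac{d}{dr}\Bigl[r^q\bigl(G(r)-M_\beta r^{2-p}\bigr)\Bigr]
 =q\,r^{q-1}\Bigl[G(r)-\beta\,\frac{r|G'(r)|}{p-2}
   -\kappa c_pr^{2-p}\Bigr]\le0.
\]
Since $G(L\ell)\le C\ell^{2-p}$ by \eqref{eq:basic}, integration gives
\begin{equation}\label{eq:decay}
 G(r)\le M_\beta\,r^{2-p}+C\ell^{2-p}\Bigl(\frac{L\ell}{r}\Bigr)^q,
 \qquad L\ell\le r\le T_\e.
\end{equation}

\smallskip\noindent
\emph{Step 3: there is no other core.}
At $r=T_\e$, estimate \eqref{eq:decay} shows that
$\ell^{p-2}G(T_\e)\to0$. If $x\in Z_\e'$, then $B_\ell(x)$ is
disjoint from $B_{T_\e}(b_\e)$, and \eqref{eq:quantum} gives
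$\ell^{p-2}G(T_\e)\ge\gamma$. Hence $Z_\e'$ is empty for small $\e$.
Thus $T_\e=\Lambda^{-2}$ and $|a_\e-b_\e|<L\ell$, so that $b_\e\to a$.

Now fix $r\in(0,\delta)$. For small $\e$ we have
$B_r(b_\e)\subset B_\delta(a)$, and \eqref{eq:decay} applies at $r$.
Its last term tends to zero because $q>p-2$. The limit in
\eqref{eq:ext} is therefore at most $M_\beta r^{2-p}$. This limit
depends on neither $r$ nor $\beta$. Let $r\uparrow\delta$ and
$\beta\downarrow1-\kappa$; then $M_\beta\to c_p$, and
\eqref{eq:ext} follows.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The bound \eqref{eq:ext} is the least energy that the degree permits
for a circle-valued limit. The equality case will determine the limit
and its center, and will make the convergence strong.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $r\in(0,1)$ and $0<\delta<\min\{r,\Lambda^{-2}\}$. It suffices to
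show that every sequence $\e\downarrow0$ has a subsequence along which
\eqref{eq:conv} and \eqref{eq:en_lim} hold. We may thus assume that
zeros $a_\e$ of $\bu_\e$ converge to some $a\in\overline{B_1}$.
Put $D=\R^2\setminus\overline{B_\delta(a)}$.

By Proposition~\ref{prop:ext}, $\E_\e(\bU_\e;D)$ is bounded.
Moreover, $|\bU_\e|\le1$ and $\bU_\e=\bn$ outside $B_1$.
On the annulus $D\cap B_3(a)$, the space $W^{1,p}$ embeds compactly
into the continuous functions on the closure. Hence, along a
subsequence,
\[
 \bU_\e\longrightarrow\bU\ \text{ uniformly on }\overline D,
 \qquad
 \nabla\bU_\e\rightharpoonup\nabla\bU\ \text{ in }L^p(D).
\]
The bound on the potential gives $|\bU|=1$. Since $\bU$ is continuous
and equals $\bn$ on $D\setminus B_1$, it has degree one on every
circle $\partial B_t(a)$ with $t>\delta$. Let $\partial_\tau$ denote
the arc-length derivative along these circles. For a.e.\ $t>\delta$ we
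have $\int_{\partial B_t(a)}|\partial_\tau\bU|\ge2\pi$, and so
$\int_{\partial B_t(a)}|\partial_\tau\bU|^p\ge2\pi t^{1-p}$ by
H\"older's inequality. Integration in $t$, lower semicontinuity and
\eqref{eq:ext} give
\begin{equation}\label{eq:chain}
 \begin{split}
 c_p\,\delta^{2-p}
 &\le\frac1p\int_D|\partial_\tau\bU|^p\,dx
 \le\frac1p\int_D|\nabla\bU|^p\,dx\\
 &\le\liminf_{\e\downarrow0}\frac1p\int_D|\nabla\bU_\e|^p\,dx
 \le\limsup_{\e\downarrow0}\E_\e(\bU_\e;D)
 \le c_p\,\delta^{2-p}.
 \end{split}
\end{equation}
Equality holds throughout.

Equality in the second step means that the derivative of $\bU$ along
the rays from $a$ vanishes. Thus $\bU$ is constant on each such ray
in $D$, and
\[
 \bU(a+te^{i\theta})=\lim_{s\to\infty}\bn(a+se^{i\theta})=e^{i\theta},
 \qquad t>\delta.
\]
In particular, $\bn(x-a)=\bn(x)$ for all large $|x|$. Choosing $x$
orthogonal to $a$ and taking the scalar product with $a$ gives $a=0$.
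Hence $\bU=\bn$ and $\overline{A_r}\subset D$.

The remaining equalities in \eqref{eq:chain} show that
$\frac1p\int_D|\nabla\bU_\e|^p$ and $\E_\e(\bU_\e;D)$ both converge to
$\frac1p\int_D|\nabla\bn|^p$. Their difference, the potential energy
on $D$, tends to zero. Weak convergence and convergence of the norms
give $\nabla\bU_\e\to\nabla\bn$ strongly in $L^p(D)$.
Restricting to $A_r$ and using \eqref{eq:tail}, we obtain
\eqref{eq:conv} and \eqref{eq:en_lim}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ABGS}
Y.~Almog, L.~Berlyand, D.~Golovaty, and I.~Shafrir,
\emph{Global minimizers for a $p$-Ginzburg--Landau-type energy
in $\R^2$}, J. Funct. Anal. \textbf{256} (2009), 2268--2290.

\bibitem{ABGSrad}
Y.~Almog, L.~Berlyand, D.~Golovaty, and I.~Shafrir,
\emph{Radially symmetric minimizers for a $p$-Ginzburg Landau type
energy in $\R^2$}, Calc. Var. Partial Differential Equations
\textbf{42} (2011), 517--546.

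\bibitem{BBH}
F.~Bethuel, H.~Brezis, and F.~H\'elein,
\emph{Ginzburg--Landau Vortices}, Birkh\"auser, Boston, 1994.

\bibitem{Brezis}
H.~Brezis, \emph{Some of my favorite open problems},
Rend. Lincei Mat. Appl. \textbf{34} (2023), 307--335.

\bibitem{CLWY}
H.-G.~Chen, Y.~Liu, J.~Wei, and W.~Yang,
\emph{On Brezis' open problem 2.2}, arXiv:2608.15957 (2026).

\bibitem{DSZ}
G.~Di Fratta, V.~V.~Slastikov, and A.~D.~Zarnescu,
\emph{Asymptotic radial symmetry of $p$-Ginzburg--Landau minimizers
on the disk}, arXiv:2611.20250 (2026).

\bibitem{IN}
R.~Ignat and L.~Nguyen,
\emph{Global minimality of the degree-one Ginzburg--Landau vortex
solution in the unit ball in dimensions $n\ge2$},
arXiv:2609.35398 (2026).

\bibitem{Reif}
E.~R.~Reifenberg,
\emph{An epiperimetric inequality related to the analyticity of
minimal surfaces}, Ann. of Math. (2) \textbf{80} (1964), 1--14.

\end{thebibliography}

\end{document}
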